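\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deggeq}{\trianglerighteq}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\uR}{\underline{\mathrm{R}}}
\newcommand{\aR}{\widetilde{\mathrm{R}}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\uQ}{\underline{\mathrm{Q}}}
\newcommand{\aQ}{\widetilde{\mathrm{Q}}}
\newcommand{\ootimes}{\otimes\cdots\otimes}

\title{Free summands for higher order tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

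\begin{document}

\begin{abstract}
Sch\"onhage's counterexample to the additivity of border rank rests on a decomposition that computes a second, independent tensor at almost no cost. We determine when such free summands appear in Kronecker powers, for tensors of every order over every field. If $S$ degenerates to $T$, then some power of $S$ degenerates to the same power of $T$ plus a nonzero direct summand if and only if every flattening rank drops from $S$ to $T$. In that case the powers of $S$ restrict to exponentially many copies of the powers of $T$. It follows that asymptotic rank equals border rank only when a flattening attains the border rank, and likewise for subrank. We also show that the exponent of a hypergraph tensor lies below the trivial upper bound exactly when the hypergraph is not $2$-colorable, and we determine the saving up to a factor depending only on the size of the hyperedges.
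\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_k$ be finite dimensional vector spaces over a field $\bbF$ and let $T\in V_1\ootimes V_k$. The \emph{rank} $\rmR(T)$ is the least number of product tensors with sum $T$, and the \emph{border rank} $\uR(T)$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$. The cost of computing many instances of $T$ at once is measured by the \emph{asymptotic rank}
\[
\aR(T)=\lim_{N\to\infty}\rmR(T^{\boxtimes N})^{1/N}=\inf_N\,\uR(T^{\boxtimes N})^{1/N},
\]
where $\boxtimes$ is the Kronecker product. Splitting the factors into a set $P$ and its complement turns $T$ into a matrix, called a \emph{flattening}. Writing $\rk_P(T)$ for its rank, one has
\[
\max_P\,\rk_P(T)\leq\aR(T)\leq\uR(T).
\]

Sch\"onhage \cite{Sch} discovered that a border rank decomposition of a tensor of order three may have room for an additional direct summand, and that this free summand can be traded for better asymptotic bounds. Coppersmith and Winograd \cite{CW} found such room in every algorithm for matrix multiplication, so that no single algorithm attains the exponent $\omega$. Their speedup theorem was extended by Strassen \cite{Str88} and recently, in a general quantitative form for tensors of order three, by Alman and Li \cite{AL}.

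In higher order, a free summand requires the cancellation of many more cross terms. The first examples were given by Christandl, Gesmundo, Micha{\l}ek and Zuiddam \cite{CGMZ}. They constructed four families of direct sums with strictly subadditive border rank, each involving a spider tensor, and used them to beat the trivial upper bound on the exponent of certain graph tensors. Two general questions lie behind these examples. Which decompositions of a higher order tensor leave room for more? For which hypergraphs can the trivial bound be beaten?

Much has since been learned about exponents. OpenAI proved $\omega\leq 9/4$ \cite{OAI} and then the matching lower bound; see \cite{WCLG} for an account. The exponents of complete graphs, of cycles and of graphs on at most five vertices are now known \cite{Zho,WCLG}. The upper bounds in these results come from inequalities about pairs of factors. They do not apply to an arbitrary decomposition, and they do not decide the second question when hyperedges are allowed (Example \ref{ex: seven}).

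In this work, we answer both questions. Suppose that $S$ degenerates to a nonzero tensor $T$. If one flattening has the same rank for $S$ and $T$, then clearly no power of this degeneration has a free summand. Our main result, Theorem \ref{thm: main}, says that there is no other obstruction: if $\rk_P(T)<\rk_P(S)$ for every $P$, then for all large $N$
\[
S^{\boxtimes N}\quad\text{restricts to}\quad
\underbrace{T^{\boxtimes N}\oplus\cdots\oplus T^{\boxtimes N}}_{\lceil 2^{\gamma N}\rceil\text{ copies}},
\]
where $\gamma>0$ depends only on the format of $T$. Taking $S$ to be a unit tensor, we obtain in every order
\[
\aR(T)=\uR(T)\quad\Longleftrightarrow\quad \uR(T)=\rk_P(T)\text{ for some }P.
\]
Taking $T$ to be a unit tensor gives the corresponding statement for subrank, with a uniform gap above each value $r$ of the border subrank. Gaps of this kind were known, with sharp constants, for $r=1$ \cite{CGZ} and, in order three, for $r=2$ \cite{GZ}. As for the second question, Theorem \ref{thm: hypergraph} shows that the saving over the trivial bound is proportional to the least weight of monochromatic hyperedges in a $2$-coloring. We do not determine exact exponents, and our constants are surely far from optimal.

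The proof does not exhibit the free summand. It works with one point of Strassen's asymptotic spectrum at a time, and shows that each point detects any drop in the rank of one particular flattening, which depends on the point. Besides Strassen's duality theorem, we use the separation construction of \cite{OAI}, for which we include a proof. All results hold over arbitrary fields.

Section \ref{sec: prelim} collects the preliminaries and reviews the separation construction. The main theorem is proved in Section \ref{sec: main}. Its consequences on asymptotic rank and subrank, and the result on graph tensors, are in Section \ref{sec: consequences}.

\section{Preliminaries}\label{sec: prelim}

Throughout, tensors have order $k\geq2$, we write $[k]=\{1,\dots,k\}$, and $\log=\log_2$.

\subsection{Flattenings, restriction and degeneration}

A \emph{cut} is a nonempty proper subset $P\subset[k]$. Let $Q=[k]\setminus P$ and $V_P=\bigotimes_{\ell\in P}V_\ell$. A tensor $T\in V_1\ootimes V_k$ defines the flattening $V_Q^*\to V_P$, whose rank is $\rk_P(T)$.

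We say that $S$ \emph{restricts} to $T$, and write $S\geq T$, if $(A_1\ootimes A_k)S=T$ for some linear maps $A_\ell$. Let $\bbK=\bbF(\eps)$. We say that $S$ \emph{degenerates} to $T$, and write $S\deggeq T$, if there are $\bbK$-linear maps $A_\ell$ with
\[
(A_1\ootimes A_k)S=T+O(\eps),
\]
where $O(\eps)$ stands for a tensor whose coordinates are rational functions vanishing at $\eps=0$. A direct sum $S\oplus S'$ restricts to the sum of any restriction of $S$ and any restriction of $S'$ lying in the same space.

\subsection{Unit tensors and graph tensors}

For $A\subseteq[k]$ and an integer $b\geq1$, let $\bfu_A(b)=\sum_{t=1}^b e_t^{\otimes A}$, regarded as a tensor of order $k$ whose factors outside $A$ are one-dimensional. We write $\bfu_k(b)$ for $\bfu_{[k]}(b)$, and set $\bfu_\emptyset(b)=\bfu_k(1)$. Thus $\bfu_k(b)\boxtimes T$ is the direct sum of $b$ copies of $T$. The rank and the border rank of $T$ are the least $r$ with $\bfu_k(r)\geq T$ and with $\bfu_k(r)\deggeq T$, respectively.

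If $G$ is a hypergraph on $[k]$ with integer weights $\bfn=(n_I:I\in E(G))$, the associated \emph{graph tensor} $T(G,\bfn)$ is the Kronecker product of the tensors $\bfu_I(n_I)$, see \cite{CZ,CGMZ}. The \emph{exponent} of a tensor is $\omega(T)=\log\aR(T)$.

We use two elementary restrictions. If $A\cap B\neq\emptyset$, a common factor can force the two indices to agree, so
\begin{equation}\label{eqn: union}
\bfu_A(b)\boxtimes\bfu_B(b)\geq\bfu_{A\cup B}(b).
\end{equation}
Next, let $L$ be a linear map on $V_A$ which is a sum of at most $b$ product maps. Letting the shared index select the product map gives
\begin{equation}\label{eqn: gate}
T\boxtimes\bfu_A(b)\geq(L\otimes\mathrm{id})\,T .
\end{equation}
The following lemma is a weak form of the gap theorem of \cite{CGZ}.

\begin{lemma}\label{lem: connected}
If $\rk_P(S)\geq2$ for every cut $P$, then $S^{\boxtimes(k-1)}\geq\bfu_k(2)$.
\end{lemma}

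\begin{proof}
Fix a cut $P$ with complement $Q$. We claim that all factors in $P$ but one can be contracted with covectors in such a way that the flattening still has rank at least $2$. Suppose $|P|\geq2$ and pick $\ell\in P$. Call \emph{slice} any contraction of $S$ with a covector on the $\ell$-th factor, regarded as an element of $V_{P\setminus \ell}\otimes V_Q$. If some slice has rank at least $2$, use induction on $|P|$. Otherwise there are nonzero slices $x\otimes y$ and $x'\otimes y'$ with $y,y'$ linearly independent. Their sum is a slice, so $x$ and $x'$ are proportional. Contracting $P\setminus\ell$ with a product covector that does not vanish on $x$ proves the claim.

Applying the same argument to $Q$, we find $i\in P$ and $j\in Q$ with $S\geq\bfu_{\{i,j\}}(2)$. Since $P$ was arbitrary, the pairs $\{i,j\}$ with $S\geq\bfu_{\{i,j\}}(2)$ form a connected graph on $[k]$. Apply \eqref{eqn: union} along a spanning tree.
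\end{proof}

\subsection{The asymptotic spectrum}

A \emph{spectral point} is a nonnegative real function $\lambda$ on tensors of order $k$ which is additive under $\oplus$, multiplicative under $\boxtimes$, monotone under restriction, and satisfies $\lambda(\bfu_k(1))=1$. Each $\rk_P$ is a spectral point. Spectral points are also monotone under degeneration \cite{Str88}, and $1\leq\lambda(T)\leq\rmR(T)$ for $T\neq0$. We use Strassen's duality theorem in the following form; see \cite{Str88}, and \cite{Zui} for arbitrary order.

\begin{theorem}[Strassen]\label{thm: duality}
Let $S,T$ be nonzero tensors. Then $\aR(T)=\max_\lambda\lambda(T)$, the maximum being over all spectral points. If $\lambda(S)\geq\lambda(T)$ for every $\lambda$, then there are nonnegative integers $a_q=o(q)$ such that $S^{\boxtimes q}\boxtimes\bfu_k(2^{a_q})\geq T^{\boxtimes q}$ for all $q$.
\end{theorem}

Following \cite{Zho,OAIgeo} (see also \cite{BT}), we attach to $\lambda$ the \emph{prices}
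\[
\delta(A)=\log\lambda(\bfu_A(2)),\qquad d(i,j)=\delta(\{i,j\}).
\]
The function $b\mapsto\lambda(\bfu_A(b))$ is multiplicative and nondecreasing, so $\lambda(\bfu_A(b))=b^{\delta(A)}$. The definitions and \eqref{eqn: union} give:
\begin{itemize}
\item[(D1)] $\delta([k])=1$, and $\delta(A)=0$ if $|A|\leq1$;
\item[(D2)] $\delta(A)\leq\delta(B)$ if $A\subseteq B$;
\item[(D3)] $\delta(A\cup B)\leq\delta(A)+\delta(B)$ if $A\cap B\neq\emptyset$.
\end{itemize}
Consequently $d$ satisfies the triangle inequality, and
\begin{equation}\label{eqn: star}
\delta(A)\leq\sum_{v\in A}d(p,v)\qquad\text{for every }p\in A.
\end{equation}

\subsection{The separation construction}

A sum of tensors that is direct on two of the factors can be made direct on all of them, and a matrix is gained in the process. This is \cite[Proposition 3.1]{OAI} in order three; a higher order version appears in \cite{Zho}. The proof below adapts the original one.

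\begin{lemma}\label{lem: separation}
Let $i\neq j$ and let $O=[k]\setminus\{i,j\}$. Suppose that $V_i=\bigoplus_{h=1}^MV_{i,h}$ and $V_j=\bigoplus_{h=1}^MV_{j,h}$, and let $Y=\sum_hY_h$ with $Y_h\in V_{i,h}\otimes V_{j,h}\otimes V_O$. Then
\[
Y\boxtimes\bfu_k(5k^2M)\deggeq(Y_1\oplus\cdots\oplus Y_M)\boxtimes\bfu_{\{i,j\}}(M).
\]
\end{lemma}

\begin{proof}
Let $L=2kM$ and let $C=\sum e_{a_1}\ootimes e_{a_k}$, the sum being over integers $a_\ell\in[-L,L]$ with $a_1+\dots+a_k=0$. This is the constant term of the Laurent polynomial $(\sum_a\tau^ae_a)^{\otimes k}$. By interpolation, $C$ has rank at most $2kL+1\leq5k^2M$ over the infinite field $\bbK$. It therefore suffices to degenerate $Y\boxtimes C$.

For $g,x,y\in[M]$, apply the maps
\begin{align*}
v\otimes e_{2g}&\mapsto\eps^{g^2}\,v\otimes e_g&&\text{for }v\in V_\ell,\ \ell\in O,\\
v\otimes e_{x-2(k-2)h}&\mapsto\eps^{hx-(k-2)h^2}\,v\otimes e_x&&\text{for }v\in V_{i,h},\\
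v\otimes e_{-y}&\mapsto\eps^{-hy}\,v\otimes e_y&&\text{for }v\in V_{j,h},
\end{align*}
and send $v\otimes e_a$ to zero for all other values of $a$. The surviving terms are indexed by $h,x,y$ and $(g_\ell)_{\ell\in O}$ with $x-y=2\sum_{\ell\in O}(h-g_\ell)$. Such a term carries $\eps$ to the power
\[
\sum_{\ell\in O}g_\ell^2+h(x-y)-(k-2)h^2=\sum_{\ell\in O}(g_\ell-h)^2 .
\]
This is nonnegative, and it vanishes exactly when all $g_\ell$ equal $h$, in which case $x=y$. These terms form the required tensor.
\end{proof}

\section{Free summands in Kronecker powers}\label{sec: main}

This section is devoted to the following result.

\begin{theorem}\label{thm: main}
For all $k\geq2$ and $n\geq1$ there is a constant $\gamma=\gamma(k,n)>0$, independent of the field, with the following property. Let $S\deggeq T$ be nonzero tensors of order $k$, where the factors of $T$ have dimension at most $n$. The following are equivalent:
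\begin{itemize}
\item[(i)] $\rk_P(T)<\rk_P(S)$ for every cut $P$;
\item[(ii)] $S^{\boxtimes N}\deggeq T^{\boxtimes N}\oplus\bfu_k(1)$ for some $N\geq1$;
\item[(iii)] $S^{\boxtimes N}\geq\bfu_k(\lceil2^{\gamma N}\rceil)\boxtimes T^{\boxtimes N}$ for all sufficiently large $N$;
\item[(iv)] $\lambda(S)\geq2^\gamma\lambda(T)$ for every spectral point $\lambda$.
\end{itemize}
\end{theorem}

The proof uses two constructions. Construction 1 turns a drop in the rank of one flattening into a direct sum of $N$ terms, with the help of one unit tensor on each side of the cut. The helper on one side is huge, and the other has size $O(N)$. The trade is profitable at a spectral point if the first side has price $0$ and the second has price less than $1$. Construction 2 yields an inequality on prices, from which we deduce that every spectral point admits such a cut.

\subsection*{Construction 1: Using a spare dimension}

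Let $D=(n^k+n+1)^k$.

\begin{proposition}\label{prop: spare}
Let $S\deggeq T$, where the factors of $T$ have dimension at most $n$. Let $P$ be a cut with complement $Q$ such that $\rk_P(T)<\rk_P(S)$. Then for every $N\geq1$
\[
S^{\boxtimes N}\boxtimes\bfu_P(ND^{2N})\boxtimes\bfu_Q(ND)\deggeq\bfu_k(N)\boxtimes T^{\boxtimes(N-1)}.
\]
\end{proposition}

\begin{proof}
Let $T\in V_1\ootimes V_k$, let $t=\rk_P(T)\leq n^k$, and write $(A_1\ootimes A_k)S=T+O(\eps)$.

We first replace $S$ by a tensor of bounded format. In product bases, the flattening of $S$ across $P$ has a nonzero minor of size $t+1$. Its row and column indices involve at most $t+1$ coordinates of each factor. Let $A'_\ell$ be the map to $\bbF^{t+1}$ which lists these coordinates, padded with zeros, and set
\[
S'=\Bigl(\bigotimes_{\ell}(A_\ell,A'_\ell)\Bigr)S\in U_1\ootimes U_k,\qquad U_\ell=(V_\ell\otimes\bbK)\oplus\bbK^{t+1}.
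\]
Then $S'$ is a restriction of $S$ over $\bbK$ with $\rk_P(S')\geq t+1$, and $\dim U_P,\dim U_Q\leq D$. From now on all maps are $\bbK$-linear.

Let $\pi$ be a projection of $V_P$, defined over $\bbF$, onto the image of the flattening of $T$. Let $B:U_P\to V_P\otimes\bbK$ be the product of the projections $U_\ell\to V_\ell\otimes\bbK$ for $\ell\in P$, followed by $\pi$. Let $C:U_Q\to V_Q\otimes\bbK$ be the product of these projections for $\ell\in Q$. Then
\[
T':=(B\otimes C)S'=T+O(\eps).
\]
The map $B$ has rank at most $t$, so it annihilates a nonzero vector $z$ in the image of the flattening $U_Q^*\to U_P$ of $S'$. Choose $\varphi\in U_Q^*$ with $(\mathrm{id}\otimes\varphi)S'=z$, and $\zeta\in U_P^*$ with $\zeta(z)=1$. Thus
\begin{equation}\label{eqn: detect}
(B\otimes\varphi)S'=0,\qquad(\zeta\otimes\varphi)S'=1.
\end{equation}

For $h\in[N]$, define maps on $U_P^{\otimes N}$ and on $U_Q^{\otimes N}$ by
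\[
\alpha_h=B^{\otimes(h-1)}\otimes\zeta\otimes B^{\otimes(N-h)},\qquad
\beta_h=C^{\otimes(h-1)}\otimes\varphi\otimes C^{\otimes(N-h)}.
\]
If $g\neq h$, then $\alpha_g\otimes\beta_h$ acts on the $h$-th copy of $S'$ as $B\otimes\varphi$. Hence \eqref{eqn: detect} gives
\[
(\alpha_g\otimes\beta_h)\,S'^{\,\boxtimes N}=
\begin{cases}T'^{\,\boxtimes(N-1)}&\text{if }g=h,\\0&\text{if }g\neq h.\end{cases}
\]
Let $\alpha=\sum_he_h^{\otimes P}\otimes\alpha_h$ and $\beta=\sum_he_h^{\otimes Q}\otimes\beta_h$, so that each factor records the index $h$. Then
\[
(\alpha\otimes\beta)\,S'^{\,\boxtimes N}=\bfu_k(N)\boxtimes T'^{\,\boxtimes(N-1)}=\bfu_k(N)\boxtimes T^{\boxtimes(N-1)}+O(\eps).
\]

It remains to implement $\alpha$ and $\beta$. Expanding in matrix units, each $\alpha_h$ is a sum of at most $D^{2N}$ product maps. Since $C$ is a product map and $\varphi$ is a sum of at most $D$ product covectors, each $\beta_h$ is a sum of at most $D$ product maps. We conclude by \eqref{eqn: gate}.
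\end{proof}

\subsection*{Construction 2: Dropping two factors}

Here we start from the degeneration underlying Strassen's laser method \cite{Str87}, and repeat its first factor several times. The correction term, which has rank one in Strassen's case, becomes a unit tensor of lower order. Its rank is now as large as that of the main term, but its price may be smaller.

\begin{proposition}\label{prop: drop}
The prices of every spectral point satisfy:
\begin{itemize}
\item[(D4)] for all $A\subseteq[k]$, all distinct $i,j\in A$ and all integers $b\geq1$,
\[
2^{d(i,j)}\;b^{\frac12\delta(A\setminus i)+\frac12\delta(A\setminus j)}\;\leq\;b+b^{\delta(A\setminus\{i,j\})}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $A_0=A\setminus\{i,j\}$. Writing the factors $i,j$ last and omitting those outside $A$, define $X=X_1+X_2$ with
\[
X_1=\sum_{t=1}^be_t^{\otimes A_0}\otimes e_t\otimes e_0,\qquad
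X_2=\sum_{t=1}^be_t^{\otimes A_0}\otimes e_0\otimes e_t .
\]
Then $\lambda(X_1)=b^{\delta(A\setminus j)}$ and $\lambda(X_2)=b^{\delta(A\setminus i)}$. The identity
\[
\sum_{t=1}^be_t^{\otimes A_0}\otimes(e_0+\eps e_t)\otimes(e_0+\eps e_t)-\sum_{t=1}^be_t^{\otimes A_0}\otimes e_0\otimes e_0=\eps\bigl(X+O(\eps)\bigr)
\]
shows $\bfu_k(b)\oplus\bfu_{A_0}(b)\deggeq X$. Hence $\lambda(X)\leq b+b^{\delta(A_0)}$.

The sum $X_1+X_2$ is direct on the factors $i$ and $j$. The same is true for the expansion of $X^{\boxtimes2N}$ into terms indexed by words in $\{1,2\}^{2N}$. Project onto the $M=\binom{2N}{N}$ words having $N$ letters of each kind. Lemma \ref{lem: separation} gives
\[
\lambda(X)^{2N}\cdot5k^2M\geq M\,\lambda(X_1)^N\lambda(X_2)^N\cdot M^{d(i,j)}.
\]
Taking $2N$-th roots and letting $N\to\infty$, we obtain $\lambda(X)\geq2^{d(i,j)}\sqrt{\lambda(X_1)\lambda(X_2)}$. The two bounds on $\lambda(X)$ prove (D4).
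\end{proof}

\subsection*{Finding the cut}

Let $\calD_k$ be the set of all functions $\delta$ from the subsets of $[k]$ to $[0,1]$ that satisfy (D1)--(D4). It is compact, it does not depend on $\bbF$, and it contains the prices of every spectral point. For $\delta\in\calD_k$, we call $\sigma(A)=1-\delta(A)$ the \emph{shortfall} of $A$. For $0<\rho\leq1$, let
\[
\kappa(\rho)=\frac4\rho\log\frac3\rho>1.
\]
The next lemma says that a factor which is far from a set of small shortfall can be removed from any other set of small shortfall.

\begin{lemma}\label{lem: exchange}
Let $\delta\in\calD_k$, let $A,Z\subseteq[k]$ and let $z\in Z$. If $d(z,a)\geq\rho$ for all $a\in A$, then
\[
\sigma(Z\setminus z)\leq\kappa(\rho)^{|A|}\max\{\sigma(Z),\sigma(A)\}.
\]
\end{lemma}

\begin{proof}
We first show that for $i,j\in B\subseteq[k]$ with $d(i,j)\geq\rho$,
\begin{equation}\label{eqn: step}
\sigma(B\setminus\{i,j\})\leq\kappa(\rho)\max\{\sigma(B\setminus i),\sigma(B\setminus j)\}.
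\end{equation}
Write $\sigma_0$ for the left-hand side, and let $\eta$ be any positive number at least as large as the maximum on the right. It suffices to prove $\sigma_0\leq\kappa(\rho)\eta$. If $\eta>\rho/2$, this holds because $\sigma_0\leq1$. Otherwise let $x=\rho/(2\eta)\geq1$ and $b=\lfloor2^x\rfloor$, so that $2^{x/2}\leq b\leq2^x$. Dividing (D4) by $b$ gives
\[
b^{-\sigma_0}\geq2^\rho b^{-\eta}-1\geq2^{\rho/2}-1\geq\rho/3.
\]
Therefore $\sigma_0\leq(2/x)\log(3/\rho)=\kappa(\rho)\eta$, which proves \eqref{eqn: step}.

Now let $A\setminus Z=\{a_1,\dots,a_m\}$ and $B_t=(Z\setminus z)\cup\{a_1,\dots,a_t\}$ for $0\leq t\leq m$. Since $z\notin A$, we have $A\subseteq B_m$, so $\sigma(B_m)\leq\sigma(A)$. For $t\geq1$, apply \eqref{eqn: step} to $B=B_t\cup\{z\}$ with $i=z$ and $j=a_t$. The set $B\setminus a_t$ contains $Z$, so
\[
\sigma(B_{t-1})\leq\kappa(\rho)\max\{\sigma(B_t),\sigma(Z)\}.
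\]
Descending from $t=m$ to $t=1$ gives the bound on $\sigma(B_0)=\sigma(Z\setminus z)$.
\end{proof}

\begin{proposition}\label{prop: cut}
For every $\delta\in\calD_k$ there is a cut $P$, with complement $Q$, such that $\delta(P)=0$ and $\delta(Q)<1$.
\end{proposition}

\begin{proof}
Let $Z$ be minimal under inclusion with $\sigma(Z)=0$. By (D1), such a set exists and is nonempty. Pick $z\in Z$ and let $P=\{v:d(z,v)=0\}$. Then $z\in P$, and $\delta(P)=0$ by \eqref{eqn: star}. In particular $P\neq[k]$, so $P$ is a cut. Let $\rho=\min_{v\in Q}d(z,v)>0$. If $\sigma(Q)=0$, then Lemma \ref{lem: exchange} with $A=Q$ gives $\sigma(Z\setminus z)=0$, contradicting the minimality of $Z$. Hence $\delta(Q)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For a cut $P$ with complement $Q$ and an integer $N\geq1$, define a continuous function on $\calD_k$ by
\[
g_{P,N}(\delta)=\frac1N\Bigl[\log N-\log D-\delta(P)\log(ND^{2N})-\delta(Q)\log(ND)\Bigr].
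\]
Given $\delta$, the cut of Proposition \ref{prop: cut} satisfies $g_{P,N}(\delta)>0$ for large $N$. Thus $\sup_{P,N}g_{P,N}$ is positive and lower semicontinuous on the compact set $\calD_k$. It has a positive minimum $\gamma_0$, which depends only on $k$ and $n$. Set $m=\lceil2/\gamma_0\rceil$ and $\gamma=1/(2m)\leq\gamma_0$.

Clearly (iii) implies (ii). Each of (ii) and (iv) implies (i), because flattening ranks are spectral points. We assume (i) and prove (iv) and (iii).

Let $\lambda$ be a spectral point with prices $\delta$. Proposition \ref{prop: spare} applies to every cut, and gives
\[
\lambda(S)^N(ND^{2N})^{\delta(P)}(ND)^{\delta(Q)}\geq N\lambda(T)^{N-1}.
\]
Since $\lambda(T)\leq\rmR(T)\leq D$, this yields $\log\lambda(S)-\log\lambda(T)\geq g_{P,N}(\delta)$ for all $P$ and $N$. Hence $\lambda(S)\geq2^{\gamma_0}\lambda(T)$, which proves (iv).

It follows that $\lambda(S^{\boxtimes m})\geq\lambda(\bfu_k(4)\boxtimes T^{\boxtimes m})$ for every $\lambda$. By Theorem \ref{thm: duality},
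\[
S^{\boxtimes mq}\boxtimes\bfu_k(2^{a_q})\geq\bfu_k(4^q)\boxtimes T^{\boxtimes mq}\qquad\text{with }a_q=o(q).
\]
By (i), all flattening ranks of $S$ are at least $2$, so $S^{\boxtimes(k-1)a_q}\geq\bfu_k(2^{a_q})$ by Lemma \ref{lem: connected}. Fix $\theta\in(0,1/4)$ with $\theta\log D\leq1/(4m)$, and let $q=\lfloor(1-\theta)N/m\rfloor$. For large $N$ we have $q\geq\gamma N$ and $mq+(k-1)a_q\leq N$, and moreover
\[
\rmR\bigl(T^{\boxtimes(N-mq)}\bigr)\leq D^{\theta N+m}\leq2^q.
\]
We conclude that $S^{\boxtimes N}\geq\bfu_k(4^q)\boxtimes T^{\boxtimes mq}\geq\bfu_k(2^q)\boxtimes T^{\boxtimes N}$, which proves (iii).
\end{proof}

\section{Consequences on asymptotic rank, subrank and graph tensors}\label{sec: consequences}

We first apply Theorem \ref{thm: main} with a unit tensor on either side of the degeneration. We then use the quantitative form of Lemma \ref{lem: exchange} to bound the exponent of graph tensors.

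\subsection{Asymptotic rank}

The following result extends the speedup theorems of \cite{CW,Str88,AL} to every order.

\begin{theorem}\label{thm: rank}
Let $T$ be a nonzero tensor of order $k$ and let $r=\uR(T)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\aR(T)=r$;
\item[(b)] $\uR(T^{\boxtimes N})=r^N$ for every $N$;
\item[(c)] $\rk_P(T)=r$ for some cut $P$.
\end{itemize}
If they fail, then $\aR(T)\leq2^{-\gamma(k,r)}\,r$, and for every tensor $X$ of order $k$ we have $\rmR(T^{\boxtimes N}\oplus X)\leq r^N$ for all large $N$.
\end{theorem}

\begin{proof}
Flattening ranks are multiplicative lower bounds on border rank, so (c) implies (b). Clearly (b) implies (a). Suppose that (c) fails, so that all flattening ranks of $T$ are smaller than $r$. We may then assume that the factors of $T$ have dimension at most $r$, and Theorem \ref{thm: main} applies to $\bfu_k(r)\deggeq T$. Part (iv) and Theorem \ref{thm: duality} give $\aR(T)\leq2^{-\gamma(k,r)}r$, so (a) fails. By part (iii), for large $N$ the direct sum of $1+\rmR(X)$ copies of $T^{\boxtimes N}$ has rank at most $r^N$. This direct sum restricts to $T^{\boxtimes N}\oplus X$.
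\end{proof}

In particular, tensor rank is multiplicative on all Kronecker powers of $T$ if and only if $\rmR(T)$ is a flattening rank. Applying the theorem to $T^{\boxtimes N}$ shows that if $\aR(T)$ exceeds all flattening ranks of $T$, then $\uR(T^{\boxtimes N})>\aR(T)^N$ for every $N$. So above the flattening bound, no single decomposition attains the exponent.

The saving in Theorem \ref{thm: rank} cannot be a fixed power of $r$, even when the flattening ranks are polynomially smaller than $r$. Indeed, since $\omega=9/4$, the $n\times n$ matrix multiplication tensor has flattening ranks $n^2$, border rank $n^{9/4+o(1)}$ and asymptotic rank $n^{9/4}$.

\subsection{Asymptotic subrank}

The \emph{subrank} $\rmQ(S)$ and the \emph{border subrank} $\uQ(S)$ are the largest $r$ with $S\geq\bfu_k(r)$ and with $S\deggeq\bfu_k(r)$, respectively. The \emph{asymptotic subrank} is $\aQ(S)=\lim_N\rmQ(S^{\boxtimes N})^{1/N}$. It satisfies $\uQ(S)\leq\aQ(S)\leq\min_P\rk_P(S)$, see \cite{Str88,Zui}.

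\begin{theorem}\label{thm: subrank}
Let $S$ be a nonzero tensor of order $k$ and let $r=\uQ(S)$. If some flattening of $S$ has rank $r$, then $\aQ(S)=r$. Otherwise $\aQ(S)\geq2^{\gamma(k,r)}\,r$.
\end{theorem}

\begin{proof}
The first case follows from the inequalities above. In the second case, all flattening ranks of $S$ exceed $r$, and Theorem \ref{thm: main}(iii) applies to $S\deggeq\bfu_k(r)$.
\end{proof}

The gap depends neither on the dimensions of $S$ nor on the field.

\subsection{Graph tensors}

Let $G$ be a hypergraph whose hyperedges have at least two vertices, with weights $n_I\geq2$. A hyperedge is \emph{monochromatic} for a cut $P$ if it is contained in $P$ or in its complement. Define
\[
\omega_{\mathrm{triv}}=\sum_{I\in E(G)}\log n_I,\qquad
\mu=\min_P\sum_{I\text{ monochromatic for }P}\log n_I .
\]
Here $\omega_{\mathrm{triv}}$ is the trivial upper bound on the exponent of $T(G,\bfn)$, which serves as the benchmark in \cite{CGMZ}. The best flattening gives the lower bound $\omega_{\mathrm{triv}}-\mu$, and $\mu=0$ exactly when $G$ is $2$-colorable. We show that a fixed fraction of the difference $\mu$ can always be saved, however many vertices $G$ has.

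\begin{theorem}\label{thm: hypergraph}
Let $s\geq2$ and $c_s=\frac12\bigl(16s\log(12s)\bigr)^{-s^2}$. If every hyperedge of $G$ has at most $s$ vertices, then
\[
\omega_{\mathrm{triv}}-\mu\;\leq\;\omega(T(G,\bfn))\;\leq\;\omega_{\mathrm{triv}}-c_s\,\mu .
\]
In particular, $\omega(T(G,\bfn))<\omega_{\mathrm{triv}}$ if and only if $G$ is not $2$-colorable.
\end{theorem}

\begin{proof}
Only the upper bound needs a proof. Let $\lambda$ be a spectral point, with prices $\delta$ and shortfalls $\sigma$. Then
\[
\log\lambda(T(G,\bfn))=\omega_{\mathrm{triv}}-\sum_{I\in E(G)}\sigma(I)\log n_I .
\]
Call a hyperedge $I$ \emph{expensive} if $\sigma(I)\leq c_s$. It suffices to find a cut for which no expensive hyperedge is monochromatic. The last sum is then at least $c_s\mu$, and Theorem \ref{thm: duality} concludes the proof. We may assume that an expensive hyperedge exists.

Let $\rho=1/(4s)$ and $\eta_t=\frac12\kappa(\rho)^{-st}$ for $0\leq t\leq s$, so that $\eta_s=c_s$. Choose a vertex set $Z$ of least cardinality subject to $|Z|\leq s$ and $\sigma(Z)\leq\eta_{|Z|}$. Any expensive hyperedge meets these conditions, so $Z$ exists. Since $\delta(Z)\geq1/2$, the set $Z$ is nonempty, and by \eqref{eqn: star} it contains vertices $p,q$ with $d(p,q)\geq1/(2s)=2\rho$. Thus
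\[
P=\{v:d(p,v)<\rho\}
\]
contains $p$ and not $q$, so it is a cut.

Let $I$ be expensive and let $z\in Z$. If $d(z,a)\geq\rho$ for all $a\in I$, then Lemma \ref{lem: exchange} gives
\[
\sigma(Z\setminus z)\leq\kappa(\rho)^s\,\eta_{|Z|}=\eta_{|Z|-1},
\]
contradicting the choice of $Z$. Taking $z=p$ and $z=q$, we find $a,a'\in I$ with $d(p,a)<\rho$ and $d(q,a')<\rho$. Then $a\in P$, while $d(p,a')>\rho$ by the triangle inequality. Hence $I$ is not monochromatic for $P$.
\end{proof}

For graphs, the last assertion of the theorem follows from the bounds on odd cycles in \cite{CZ}. Since $2$-colorability of hypergraphs is NP-complete \cite{Lov}, so is deciding from $G$ whether the trivial bound is the exponent. Our final example shows where (D4) goes beyond the inequalities used for graphs.

\begin{example}\label{ex: seven}
Let $G$ be the complete $4$-uniform hypergraph on seven vertices, which is not $2$-colorable. Consider the function with $\delta(A)=0,\frac12,\frac34$ for $|A|=1,2,3$, and $\delta(A)=1$ for $|A|\geq4$. It satisfies (D1)--(D3) and is submodular on intersecting sets. Its distances are those of a tree, so they obey Ptolemy's inequality. They also obey Zhou's mass inequality $4\sum_{i<j}x_ix_j\,d(i,j)\leq(\sum_ix_i)^2$ for $x_i\geq0$. These last two are the constraints used in \cite{WCLG}. If $\delta$ came from a spectral point, the trivial bound for $G$ would be optimal. However, for $|A|=5$, condition (D4) reads $\sqrt2\,b\leq b+b^{3/4}$, which fails for large $b$.
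\end{example}

\begin{thebibliography}{99}

\bibitem{AL} J.~Alman and B.~Li, \emph{Asymptotic rank speedup theorems, revisited}, arXiv:2605.21738, 2026.

\bibitem{BT} D.~Bryant and P.~Tupper, \emph{Euclidean tensor geometry and diversity theory}, arXiv:2612.34058, 2026.

\bibitem{CGMZ} M.~Christandl, F.~Gesmundo, M.~Micha{\l}ek and J.~Zuiddam, \emph{Border rank non-additivity for higher order tensors}, SIAM J. Matrix Anal. Appl. 42 (2021); arXiv:2007.05458.

\bibitem{CGZ} M.~Christandl, F.~Gesmundo and J.~Zuiddam, \emph{A gap in the subrank of tensors}, SIAM J. Appl. Algebra Geom. 7 (2023).

\bibitem{CZ} M.~Christandl and J.~Zuiddam, \emph{Tensor surgery and tensor rank}, Comput. Complexity 28 (2019), 27--56.

\bibitem{CW} D.~Coppersmith and S.~Winograd, \emph{On the asymptotic complexity of matrix multiplication}, SIAM J. Comput. 11 (1982), 472--492.

\bibitem{GZ} F.~Gesmundo and J.~Zuiddam, \emph{The next gap in the subrank of 3-tensors}, arXiv:2307.06115, 2023.

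\bibitem{Lov} L.~Lov\'asz, \emph{Coverings and colorings of hypergraphs}, Proc. Fourth Southeastern Conference on Combinatorics, Graph Theory and Computing (1973), 3--12.

\bibitem{OAI} OpenAI, \emph{An upper bound of 9/4 for the matrix multiplication exponent}, preprint, October 2026.

\bibitem{OAIgeo} OpenAI, \emph{Euclidean geometry in the asymptotic spectrum of tensors}, preprint, November 2026.

\bibitem{Sch} A.~Sch\"onhage, \emph{Partial and total matrix multiplication}, SIAM J. Comput. 10 (1981), 434--455.

\bibitem{Str87} V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. 375/376 (1987), 406--443.

\bibitem{Str88} V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. 384 (1988), 102--152.

\bibitem{WCLG} Z.~Wang, Y.~Cao, H.~Li and X.-S.~Gao, \emph{Three-block bounds for the asymptotic rank of weighted graph tensors}, arXiv:2611.37796, 2026.

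\bibitem{Zho} H.~Zhou, \emph{Asymptotic rank of weighted graph tensors via completely positive bounds}, arXiv:2610.34273, 2026.

\bibitem{Zui} J.~Zuiddam, \emph{Algebraic complexity, asymptotic spectra and entanglement polytopes}, Ph.D. thesis, University of Amsterdam, 2018.

\end{thebibliography}

\end{document}
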